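\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Reaction-diffusion systems with non-diffusing species. Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global renormalized solutions of entropy-dissipating reaction-diffusion systems in which some species do not diffuse. These species may be at rest or carried by a common incompressible $BV$ flow. The result holds in every dimension and for large data. It covers all complex balanced bimolecular networks, mass-conserving trimolecular ones under a condition that cannot be omitted, and classes of networks of arbitrary order. The proof rests on a gain of integrability in time along almost every trajectory.
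\end{abstract}

\tableofcontents

\section{Introduction}

We study reacting mixtures in which only part of the species diffuse. The others are attached to a solid matrix, or are large enough to be carried by the flow with no diffusion of their own. Sorption in soils and the binding of ligands to receptors are standard examples. The model has the form
\[
\text{parabolic system for } u\quad+\quad
\text{ordinary differential system for } v \text{ along each trajectory},
\]
and the coupling is through reaction rates, which are usually polynomials of high degree. The physical estimates do not make these rates integrable, and they give no spatial regularity of $v$. Hence nothing obvious prevents a sequence of approximate solutions from oscillating.

When every species diffuses, the theory is well developed; see the survey of Pierre \cite{P}. Desvillettes, Fellner, Pierre, Vovelle \cite{DFPV} obtained weak solutions of quadratic systems by duality. Fischer \cite{F} proved that the entropy inequality yields global renormalized solutions with no growth restriction on the rates. His method was extended to cross-diffusion by Chen, J\"ungel \cite{CJ} and to non-isothermal models by Fischer, Hopf, Kniely, Mielke \cite{FHKM}. It uses a gradient bound for each unknown, both for compactness and in the definition of a solution.

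For vanishing diffusivities, the results known to us concern particular reactions or a particular transport operator. Desvillettes, Fellner \cite{DF} treat a quadratic four-species reaction. Einav, Morgan, Tang \cite{EMT} treat single reversible reactions of higher order. Hoffmann, Kr\"autle, Knabner \cite{HKK} consider networks with minerals, where all dissolved species have the same diffusion. We know of no counterpart of Fischer's theorem for general networks with unequal diffusivities, some of which are zero.

In this paper we do not try to integrate the rates over space and time. To control $v$ it is enough to integrate them in time along almost every trajectory, with a bound that may depend very badly on the trajectory. We show that the mass balance and the entropy dissipation give
\[
\int_0^T|u(t,X(t,x))|^p\,dt<\infty\qquad\text{for a.e. }x
\]
for every $p<3$, in any dimension. The same holds for every finite $p$ if the production of the non-diffusing species is suitably controlled. For comparison, the exponent given by the Gagliardo--Nirenberg inequality is $1+2/d$, and the one given by the basic duality estimate is $2$. Our estimate makes the equation for $v$ stable, and so propagates the compactness of the initial data.

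The existence result is Theorem \ref{main}, and its form for mass-action kinetics is Theorem \ref{networks}. Some structural hypothesis is unavoidable: Theorem \ref{counter} exhibits a trimolecular reaction with a non-diffusing catalyst for which no renormalized solution exists. The cases that remain open are listed in Remark \ref{open}.

We borrow several ideas. The notion of solution for $u$ and the two-step limit in its equation come from \cite{F}. Averaging over balls that follow the flow appears in Vasseur \cite{V}, and the comparison of averages on dyadic balls is the classical argument of Campanato. Gronwall's lemma at each point, with a coefficient that is finite only almost everywhere, was used to propagate compactness by Joly, M\'etivier, Rauch \cite{JMR}.

\section{Mass-action kinetics with non-diffusing species}\label{model}

Let $c=(u,v)\in[0,\infty)^m\times[0,\infty)^n$ be the concentrations of $N=m+n$ species, of which the first $m$ diffuse. We write $R=(f,g)$ for their production rates. The flux of the $i$-th diffusing species is $-J_i$, where
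\[
J_i:=A_i\nabla u_i-u_i\mathbf b_i .
\]
Here $A_i$ is a diffusion matrix and $\mathbf b_i$ is a drift. The other species move with a common incompressible velocity $\mathbf b$, which is zero for species bound to a solid. The balance laws are
\begin{align}
\partial_tu_i&=\dv J_i+f_i(u,v),&& i=1,\dots,m,\label{equ}\\
\partial_tv_j+\mathbf b\cdot\nabla v_j&=g_j(u,v),&& j=1,\dots,n.\label{eqv}
\end{align}

A \emph{reaction network} is a finite directed graph whose vertices, the \emph{complexes}, are vectors $y=(y_u,y_v)\in\mathbb N_0^m\times\mathbb N_0^n$. Its connected components are called (linkage) \emph{classes}. Each edge $y\to y'$ has a rate constant $k_{yy'}>0$, and the law of mass action is
\begin{equation}\label{massaction}
R(c)=\sum_{y\to y'}k_{yy'}\,c^{y}\,(y'-y),\qquad c^y:=\prod_i c_i^{y_i}.
\end{equation}
The network is \emph{complex balanced} (Horn, Jackson \cite{HJ}) if there is $c^*\in(0,\infty)^N$ such that the weights $\omega_{yy'}:=k_{yy'}(c^*)^y$ have equal incoming and outgoing sums at each complex. This includes reversible networks with detailed balance. In a complex balanced network every edge lies on a directed cycle, so each class is strongly connected.

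Put $\mu_i:=-\log c_i^*$ and $s_y:=c^y/(c^*)^y$. For positive $c$, complex balance gives
\[
D(c):=-\sum_iR_i(c)(\log c_i+\mu_i)
=\sum_{y\to y'}\omega_{yy'}\Big(s_y\log\frac{s_y}{s_{y'}}-s_y+s_{y'}\Big),
\]
and every term of the last sum is nonnegative. If $s_y>Ls_{y'}$, the corresponding bracket is at least $s_y(\log L-1)$. Hence for each $\delta>0$
\begin{equation}\label{chain}
c^{y}\le C_\delta\,c^{y'}+\delta D(c)
\end{equation}
on every edge $y\to y'$. By following a directed path, with successively smaller values of $\delta$, we obtain \eqref{chain} for any two complexes of the same class. Thus the lowest monomial of a class controls all its reactions, up to a small multiple of the dissipation. The hypotheses of Section \ref{statement} are modelled on this property.

\section{Functional notation and background}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain with outer normal $\mathbf n$, and let $\Omega_T:=(0,T)\times\Omega$. For vectors of concentrations, rates or stoichiometric coefficients, $|\cdot|$ is the $\ell^1$ norm. In particular $|y|$ is the number of molecules in the complex $y$. We fix a bounded linear extension operator $w\mapsto\tilde w$ from $H^1(\Omega)$ to $H^1(\R^d)$, and recall that
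\begin{equation}\label{density}
|\Omega\cap B(x,r)|\ge c_\Omega r^d\qquad\text{for }x\in\overline\Omega,\quad 0<r\le1 .
\end{equation}
A family of functions $\Lambda^\e\ge0$ on $\Omega$ is \emph{bounded in measure} if $\sup_\e|\{\Lambda^\e>M\}|\to0$ as $M\to\infty$.

The following result is due to DiPerna, Lions \cite{DL} for Sobolev fields and to Ambrosio \cite{A} for $BV$ fields.

\begin{proposition}\label{flow}
Assume that
\begin{equation}\label{hypb}
\begin{gathered}
\mathbf b\in L^\infty((0,\infty)\times\R^d)\cap L^1_{\rm loc}([0,\infty);BV(\R^d)),\\
\dv\mathbf b=0\ \text{ in }\R^d,\qquad \mathbf b=0\ \text{ outside }\Omega .
\end{gathered}
\end{equation}
Then there is a measurable map $X$ such that, for a.e.\ $x$,
\[
X(t,x)=x+\int_0^t\mathbf b(s,X(s,x))\,ds\qquad\text{for all }t\ge0,
\]
and each $X(t,\cdot)$ is, up to null sets, a measure preserving bijection of $\Omega$.
\end{proposition}

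Condition \eqref{hypb} holds for the extension by zero of any bounded divergence-free field in $L^1_{\rm loc}([0,\infty);W^{1,1}(\Omega))$ that is tangent to $\partial\Omega$. We write
\[
\hat F(t,x):=F(t,X(t,x)).
\]
The map $F\mapsto\hat F$ is an isometric bijection of each $L^p(\Omega_T)$.

We also use the Aubin--Lions lemma in the following form \cite[Corollary 4]{S}. A family that is bounded in $L^2(0,T;H^1(\Omega))$, and whose time derivatives are bounded in $L^1(0,T;H^s(\Omega)')$ for some $s$, is relatively compact in $L^2(\Omega_T)$.

\section{Statement of the partially diffusive system}\label{statement}

We consider the following initial-boundary value problem, denoted by \textbf{IBVP}.

\emph{Find $c=(u,v)\ge0$ solving \eqref{equ}--\eqref{eqv} in $(0,\infty)\times\Omega$, with the boundary conditions}
\begin{equation}\label{bc}
J_i\cdot\mathbf n=0\quad\text{on }(0,\infty)\times\partial\Omega,
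\end{equation}
\emph{and the initial condition $c|_{t=0}=c^0=(u^0,v^0)$.}

\smallskip
We assume that $\mathbf b$ satisfies \eqref{hypb}, that $A_i(t,x)$ and $\mathbf b_i(t,x)$ are bounded and measurable, and that $A_i\eta\cdot\eta\ge\nu|\eta|^2$ for some $\nu>0$ and all $\eta\in\R^d$. The rates need not be of mass-action type. They satisfy the following conditions.

\begin{itemize}
\item[(H1)] $R$ is locally Lipschitz on $[0,\infty)^N$, and $R_i(c)\ge0$ whenever $c_i=0$.

\item[(H2)] (Entropy.) For some $\mu\in\R^N$,
\[
D(c):=-\sum_iR_i(c)(\log c_i+\mu_i)\ge0\quad\text{on }(0,\infty)^N .
\]

\item[(H3)] (Control of mass.) For some $\beta\in(0,\infty)^N$, $\ \beta\cdot R\le C(1+|c|+D)$.

\item[(H4)] (Polynomial growth of $g$ in $u$.) There is $q\ge1$ such that, for all $M,\delta>0$, all $u$ and all $|v|,|v'|\le M$,
\begin{align*}
|g(u,v)-g(u,v')|&\le C_M(1+|u|^q)|v-v'|,\\
|g(u,v)|&\le C_{M,\delta}(1+|u|^q)+\delta D(u,v).
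\end{align*}
\end{itemize}
On the boundary of the orthant we define $D\in[0,\infty]$ as the lower limit of its interior values. Then $D$ is lower semicontinuous, and inequalities such as those above need only be checked for positive $c$. The entropy density is
\[
h(c):=\sum_i\big(c_i(\log c_i+\mu_i-1)+e^{-\mu_i}\big)\ge0,
\]
and we assume that
\begin{equation}\label{data}
c^0\ge0,\qquad h(c^0)\in L^1(\Omega).
\end{equation}

Since $v$ has no gradient, equation \eqref{equ} can be renormalized only by functions of $u$. The rate $f$ must then be integrable where $u$ is bounded. For unbounded $v$ this will follow from one more condition:
\begin{itemize}
\item[(F)] For all $M,\delta>0$ and $|u|\le M$, $\ |f(u,v)|\le C_{M,\delta}(1+|v|)+\delta D(u,v)$.
\end{itemize}
The growth of $f$ with respect to $u$ is not restricted.

\begin{definition}\label{def}
A nonnegative function $c=(u,v)$ is a global renormalized solution of the \textbf{IBVP} if, for every $T>0$,
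\[
c\in L^\infty(0,T;L^1(\Omega)),\qquad \sqrt{u_i}\in L^2(0,T;H^1(\Omega)),
\]
and the following two properties hold.

(i) $f(c)1_{\{|u|\le M\}}\in L^1(\Omega_T)$ for every $M$, and
\begin{equation}\label{ren}
\begin{split}
-\int_{\Omega_T}\xi(u)\,\partial_t\psi&-\int_\Omega\xi(u^0)\,\psi(0)
+\sum_i\int_{\Omega_T}J_i\cdot\nabla\big(\psi\,\partial_i\xi(u)\big)\\
&=\sum_i\int_{\Omega_T}\psi\,\partial_i\xi(u)\,f_i(c)
\end{split}
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\overline\Omega)$ and all $\xi\in C^\infty([0,\infty)^m)$ with $\nabla\xi$ compactly supported.

(ii) For a.e.\ $x\in\Omega$ we have $g(\hat c(\cdot,x))\in L^1(0,T)$ and
\begin{equation}\label{lag}
\hat v(t,x)=v^0(x)+\int_0^tg(\hat c(s,x))\,ds,\qquad 0\le t\le T.
\end{equation}
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} and \eqref{data}. Suppose that for some $\alpha\in(0,\infty)^n$ one of the following holds:
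\begin{itemize}
\item[\rm(A)] $\alpha\cdot g\le C\big((1+|u|^q)(1+|v|)+D\big)$, where $q<3$, and {\rm(F)} is satisfied;
\item[\rm(B)] $\alpha\cdot g\le C(1+|v|)$, and $v^0\in L^\infty(\Omega)$;
\item[\rm(C)] $\alpha\cdot g\le C(1+|c|+D)$, condition {\rm(F)} is satisfied, and the Lipschitz constant of $\mathbf b(t,\cdot)$ on $\Omega$ belongs to $L^1_{\rm loc}[0,\infty)$ (for instance $\mathbf b=0$).
\end{itemize}
In cases {\rm(B)} and {\rm(C)} the exponent $q$ is arbitrary. Then the \textbf{IBVP} has a global renormalized solution. For a.e.\ $t$ it satisfies
\begin{equation}\label{ent}
\begin{split}
\int_\Omega h(c(t))+\int_{\Omega_t}\Big(4\sum_iA_i\nabla\sqrt{u_i}\cdot\nabla\sqrt{u_i}+D(c)\Big)\\
\le\int_\Omega h(c^0)+\sum_i\int_{\Omega_t}\mathbf b_i\cdot\nabla u_i ,
\end{split}
\end{equation}
and $\int_\Omega\ell\cdot c(t)=\int_\Omega\ell\cdot c^0$ for every $\ell\in\R^N$ with $\ell\cdot R\equiv0$. Moreover
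\begin{equation}\label{gain}
\hat u(\cdot,x)\in L^p(0,T)\quad\text{for a.e. }x,\ \text{all }T>0\text{ and all }p<p_*,
\end{equation}
where $p_*=3$ in case {\rm(A)} and $p_*=\infty$ in cases {\rm(B)} and {\rm(C)}.
\end{theorem}

\section{Existence of a renormalized solution}

\subsection{Lipschitz approximation}

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. For $0<\e<1$ put
\[
R^\e(c)=(f^\e,g^\e)(c):=\chi(\e|c^+|)R(c^+),\qquad c_i^{0,\e}:=\min\{c_i^0,1/\e\},
\]
where $c^+$ is the vector of positive parts. The map $R^\e$ is bounded and globally Lipschitz. The following result is proved in Section \ref{proofapprox}.

\begin{proposition}\label{approx}
The \textbf{IBVP} with rates $R^\e$ and data $c^{0,\e}$ has a global solution $c^\e=(u^\e,v^\e)\ge0$. More precisely, for every $T$,
\[
u^\e\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')
\]
is a weak solution of \eqref{equ}, \eqref{bc}, and $v^\e$ satisfies \eqref{lag}. Inequality \eqref{ent} holds with $c^0$ replaced by $c^{0,\e}$ and $D(c)$ replaced by $D^\e:=\chi(\e|c^\e|)D(c^\e)$, where $0\cdot\infty=0$. Furthermore
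\begin{equation}\label{est}
\sup_{t\le T}\int_\Omega|c^\e|\log(2+|c^\e|)+\int_{\Omega_T}\Big(\sum_i|\nabla\sqrt{u_i^\e}|^2+D^\e\Big)\le C,
\end{equation}
with $C$ independent of $\e$.
\end{proposition}

\begin{remark}\label{inherit}
Since $0\le\chi\le1$, the upper bounds assumed for $\beta\cdot R$, $\alpha\cdot g$, $|g|$ and $|f|$ remain true for $R^\e(c^\e)$, with $D^\e$ in place of $D$.
\end{remark}

\subsection{Passage to the limit $\e\to0$}

From now on $T$ is fixed. Constants may depend on $T$, but not on $\e$.

\subsubsection{The main idea. Outline of the proof}

Estimate \eqref{est} makes $u^\e$ strongly compact. For $v^\e$ we would like to use Gronwall's lemma along each trajectory. By (H4) this requires a bound for $\int_0^T|\hat u^\e|^q\,dt$.

Let $w$ be the square root of the mass density of the diffusing species. We average $w$ over a ball of radius $r$ that follows a trajectory. For most trajectories, Poincar\'e's inequality shows that the averages at radii $r$ and $r/2$ differ in $L^2(0,T)$ by $O(r)$, up to logarithms. The local mass balance bounds the same averages in $L^\infty(0,T)$ by $r^{-1/2}$, again up to logarithms. Interpolating and summing over dyadic radii, we find that $\hat w\in L^p(0,T)$ for $p<6$.

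In cases (B) and (C) the non-diffusing species cannot store much mass in the ball. We can then restart the mass balance on every time interval of length $r^2$, starting from the average over the ball twice as large. This replaces $r^{-1/2}$ by a power of $|\log r|$ and gives all exponents.

\subsubsection{Proof of Proposition \ref{approx}}\label{proofapprox}

Given $\bar c\in L^2(\Omega_T)$, solve the linear problems \eqref{equ}, \eqref{bc}, \eqref{lag} with the source $R^\e(\bar c)$. By the linear energy estimate, this defines a contraction for the norm $\|e^{-\lambda t}c\|_{L^2(\Omega_T)}$ when $\lambda$ is large. Its unique fixed point is $c^\e$. By (H1), $R_i^\e(c)\ge0$ when $c_i\le0$. This gives $v^\e\ge0$ directly, and $u^\e\ge0$ after testing with the negative parts and applying Gronwall's lemma.

Let $c^\e+\delta$ be the vector with components $c_i^\e+\delta$. We test the $i$-th equation with $\log(c_i^\e+\delta)+\mu_i$, working along trajectories for the components of $v^\e$. Since $R$ is Lipschitz on bounded sets,
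\begin{align*}
&\int_\Omega h(c^\e(t)+\delta)+\int_{\Omega_t}\Big(\sum_i\frac{A_i\nabla u_i^\e\cdot\nabla u_i^\e}{u_i^\e+\delta}+\chi(\e|c^\e|)D(c^\e+\delta)\Big)\\
&\qquad=\int_\Omega h(c^{0,\e}+\delta)+\sum_i\int_{\Omega_t}\frac{u_i^\e}{u_i^\e+\delta}\,\mathbf b_i\cdot\nabla u_i^\e+O_\e(\delta|\log\delta|).
\end{align*}
As $\delta\to0$, Fatou's lemma gives the entropy inequality. Finally,
\[
|\mathbf b_i\cdot\nabla u_i^\e|\le2\nu|\nabla\sqrt{u_i^\e}|^2+Cu_i^\e,\qquad |c|\log(2+|c|)\le C(1+h(c)),
\]
and $h(c^{0,\e})\to h(c^0)$ in $L^1(\Omega)$. Gronwall's lemma yields \eqref{est}. \qed

\subsubsection{Integrability along trajectories}

We omit the index $\e$ on the auxiliary quantities
\[
w:=\Big(\sum_{i=1}^m\beta_iu_i^\e\Big)^{1/2},\qquad z:=\sum_{j=1}^n\beta_{m+j}v_j^\e,\qquad\rho:=w^2+z .
\]
The functions $z$ and $\rho$ are extended by zero outside $\Omega$. On $(0,T)\times\R^d$ define
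\[
S:=|\nabla\tilde w|^2+C_1\,1_\Omega\Big(1+|c^\e|+\sum_i|\nabla\sqrt{u_i^\e}|^2+D^\e\Big).
\]
By \eqref{est}, $\|S\|_{L^1}\le C$. We have
\begin{equation}\label{fluxform}
J_i^\e=\sqrt{u_i^\e}\,\big(2A_i\nabla\sqrt{u_i^\e}-\sqrt{u_i^\e}\,\mathbf b_i\big).
\end{equation}
Hence, using (H3), we can fix $C_1$ so that
\[
\rho\le S,\qquad\Big|\sum_i\beta_iJ_i^\e\Big|\le w\sqrt S,\qquad\beta\cdot R^\e(c^\e)\le S\qquad\text{in }\Omega_T .
\]
We now add the equations with the weights $\beta_i$. For any Lipschitz function $\phi(t,x)\ge0$ that is smooth in $x$, the map $t\mapsto\int_\Omega\rho\phi$ is absolutely continuous, and
\begin{equation}\label{local}
\frac{d}{dt}\int_\Omega\rho\phi\le\int_\Omega\Big(\rho\big(|\partial_t\phi|+\|\mathbf b\|_\infty|\nabla\phi|\big)+w\sqrt S\,|\nabla\phi|+S\phi\Big).
\end{equation}
Because of \eqref{bc}, $\phi$ need not vanish on $\partial\Omega$.

Given a curve $\gamma:[0,T]\to\overline\Omega$ and an integer $k\ge0$, we write
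\[
r_k:=2^{-k},\qquad B_k(t):=B(\gamma(t),r_k),\qquad[F]_k(t):=r_k^{-d}\int_{B_k(t)}F(t,x)\,dx .
\]

\begin{lemma}\label{key}
Let $\gamma$ be Lipschitz with constant at most $\|\mathbf b\|_\infty$, and let $\gamma(t)\in\Omega$ be a Lebesgue point of $w(t,\cdot)$ for a.e.\ $t$. Suppose that for some $K\ge1$
\begin{equation}\label{good}
[\rho]_k(0)+\int_0^T[S]_k\,dt\le\kappa_k:=K(k+1)^2\qquad\text{for all }k\ge0 .
\end{equation}
Then
\begin{equation}\label{keyest}
\int_0^Tw(t,\gamma(t))^p\,dt\le C(K,p)
\end{equation}
for $2\le p<6$. If in addition
\begin{equation}\label{goodz}
\sup_{t\le T}\,[z]_k(t)\le\kappa_k\qquad\text{for all }k\ge0,
\end{equation}
then \eqref{keyest} holds for all $2\le p<\infty$. The constant depends neither on $\gamma$ nor on $\e$.
\end{lemma}

\begin{proof}
1. \emph{Moving averages.} Take $\zeta\in C_c^\infty(B(0,1))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1/2)$. Put
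\[
\phi_k(t,x):=\zeta^2\Big(\frac{x-\gamma(t)}{r_k}\Big)\Big/\int_\Omega\zeta^2\Big(\frac{x'-\gamma(t)}{r_k}\Big)dx' .
\]
This is a probability density on $\Omega$, supported in $B_k(t)$. By \eqref{density},
\[
\phi_k\le Cr_k^{-d},\qquad|\partial_t\phi_k|+|\nabla\phi_k|\le Cr_k^{-d-1},\qquad|\nabla\phi_k|^2\le Cr_k^{-d-2}\phi_k .
\]
Define the functions of time
\[
w_k:=\int_\Omega w\phi_k,\qquad m_k:=\int_\Omega\rho\phi_k,\qquad a_k:=\sqrt{1+m_k},\qquad\sigma_k:=[S]_k,
\]
and let $M_k:=\max_{[0,T]}a_k$. By Jensen's inequality, $0\le w_k\le\sqrt{m_k}\le M_k$. From \eqref{local} and the Cauchy--Schwarz inequality,
\begin{equation}\label{ode}
m_k'\le\frac C{r_k}\Big([\rho]_k+\sqrt{m_k\sigma_k}\Big)+C\sigma_k .
\end{equation}
Since $\phi_k\le Cr_k^{-d}$, Poincar\'e's inequality on $B_k(t)$ gives, for a.e.\ $t$,
\begin{equation}\label{poinc}
\big[\,|\tilde w-w_k|^2\,\big]_k\le Cr_k^2\sigma_k .
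\end{equation}
In particular $|w_{k+1}-w_k|^2\le Cr_k^2\sigma_k$. By \eqref{good}, for $p\ge2$,
\begin{equation}\label{interp}
\int_0^T|w_{k+1}-w_k|^p\,dt\le Cr_k^2\,\kappa_k\,(M_k+M_{k+1})^{p-2}.
\end{equation}
For a.e.\ $t$ we have $w_k(t)\to w(t,\gamma(t))$. It therefore suffices to bound $M_0$ and the sum over $k$ of the $p$-th roots of the right-hand side of \eqref{interp}.

\smallskip
2. \emph{The range $p<6$.} Since $\rho\le S$, we have $[\rho]_k\le\sigma_k$ and $m_k\le C\sigma_k$. So \eqref{ode} gives $m_k'\le C\sigma_k/r_k$, and \eqref{good} gives
\begin{equation}\label{rough}
M_k^2\le C\kappa_k/r_k .
\end{equation}
The right-hand side of \eqref{interp} is then at most $C\kappa_k^{p/2}r_k^{3-p/2}$. For $p<6$ this decays exponentially in $k$, which proves the first assertion.

\smallskip
3. \emph{Short time intervals.} Assume now \eqref{goodz}. By \eqref{poinc},
\[
[\rho]_k\le\kappa_k+Cm_k+Cr_k^2\sigma_k .
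\]
We insert this in \eqref{ode} and divide by $2a_k\ge2$:
\[
a_k'\le\frac C{r_k}\big(a_k+\kappa_k+\sqrt{\sigma_k}\big)+C\sigma_k .
\]
If $0\le t-s\le4r_k^2$, then $r_k^{-1}\int_s^t\sqrt{\sigma_k}\le2\sqrt{\kappa_k}\le2\kappa_k$. Gronwall's lemma yields
\begin{equation}\label{window}
a_k(t)\le e^{Cr_k}\big(a_k(s)+C\kappa_k\big)\qquad\text{for }0\le t-s\le4r_k^2 .
\end{equation}

\smallskip
4. \emph{From one radius to the next.} Fix $t\in[0,T]$. If $t\ge r_k^2$, then by \eqref{good} there is $s\in[t-r_k^2,t]$ at which \eqref{poinc} holds and $r_k^2\sigma_k(s)\le\kappa_k$. At this time, the triangle inequality in $L^2(\Omega,\phi_{k+1}dx)$ gives
\begin{align*}
a_{k+1}(s)&\le1+\Big(\int_\Omega z\phi_{k+1}\Big)^{1/2}+w_k+\Big(\int_\Omega|w-w_k|^2\phi_{k+1}\Big)^{1/2}\\
&\le M_k+C\kappa_k .
\end{align*}
If $t<r_k^2$, we take $s=0$, and then $a_{k+1}(0)\le C\kappa_k$ by \eqref{good}. In both cases $t-s\le4r_{k+1}^2$. Applying \eqref{window} with the index $k+1$, we obtain
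\[
M_{k+1}\le e^{Cr_k}(M_k+C\kappa_k).
\]
The product of the factors $e^{Cr_k}$ converges, and $M_0$ is bounded by \eqref{rough}. Hence $M_k\le CK(k+1)^3$. The right-hand side of \eqref{interp} now decays exponentially in $k$ for every $p$.
\end{proof}

\begin{proposition}\label{tight}
For every $p$ with $q<p<p_*$, the functions
\[
\Lambda^\e(x):=\sup_{t\le T}|\hat v^\e(t,x)|+\int_0^T\big(|\hat u^\e|^p+\hat D^\e\big)(t,x)\,dt
\]
are bounded in measure on $\Omega$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{key} to $\gamma=X(\cdot,x)$. Since the flow preserves the measure, the condition on Lebesgue points holds for a.e.\ $x$. For the same reason, the integral of $[F]_k(t)$ over $x\in\Omega$ is at most $C\|F(t)\|_{L^1(\R^d)}$. Therefore
\[
K^\e(x):=1+\sum_{k\ge0}\frac1{(k+1)^2}\Big([\rho]_k(0)+\int_0^T[S]_k\,dt\Big)
\]
is bounded in $L^1(\Omega)$, and \eqref{good} holds with any $K\ge K^\e(x)$. By \eqref{est}, $\int_0^T\hat D^\e dt$ is also bounded in $L^1(\Omega)$. Note that $|u^\e|\le Cw^2$.

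\emph{Case} (A). The first part of Lemma \ref{key} and Chebyshev's inequality show that $\int_0^T|\hat u^\e|^pdt$ is bounded in measure. Gronwall's lemma for $\alpha\cdot\hat v^\e$ gives
\[
\sup_{t\le T}|\hat v^\e|\le C\Big(1+|v^0|+\int_0^T\hat D^\e dt\Big)\exp\Big(C\int_0^T(1+|\hat u^\e|^q)\,dt\Big),
\]
and the right-hand side is bounded in measure.

\emph{Case} (B). Gronwall's lemma gives $|v^\e|\le C$. So \eqref{goodz} holds for all large $K$, and the second part of Lemma \ref{key} applies.

\emph{Case} (C). The function
\[
V^\e:=\sup_{t\le T}|\hat v^\e|\le C|v^0|+C\int_0^T\big(1+|\hat c^\e|+\hat D^\e\big)\,dt
\]
is bounded in $L^1(\Omega)$. By the Lipschitz condition on $\mathbf b$, there is $L$ such that $|x-x'|\le L|X(t,x)-X(t,x')|$ for a.e.\ $x,x'$ and all $t\le T$. A change of variables gives
\[
\sup_{t\le T}\,[z]_k(t)\le Cr_k^{-d}\int_{\Omega\cap B(x,Lr_k)}V^\e .
\]
As a function of $x$, the right-hand side is bounded in $L^1(\Omega)$, uniformly in $k$ and $\e$. We add it to the $k$-th bracket in the definition of $K^\e$. Then \eqref{goodz} holds too, and we conclude by the second part of Lemma \ref{key}.
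\end{proof}

\subsubsection{Rigorous proof of the convergence}

For $E\ge1$ we use the following variant of the truncations in \cite{F}. Let $\theta\in C^\infty(\R)$ satisfy $0\le\theta\le1$, $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Put
\[
\Phi_l^E(u):=e^E+\theta\big(E^{-1}\log|u|\big)\,(u_l-e^E),\qquad l=1,\dots,m .
\]
Then $\Phi^E$ is smooth and nonnegative, and it is constant for $|u|\ge e^{2E}$. Moreover
\begin{equation}\label{trunc}
\begin{gathered}
\Phi^E(u)=u\ \text{ if }|u|\le e^E,\qquad e^E\le|\Phi^E(u)|\le m|u|\ \text{ if }|u|\ge e^E,\\
|\nabla\Phi^E|\le C,\qquad|u|\,|\nabla^2\Phi^E(u)|\le C/E .
\end{gathered}
\end{equation}

Call an $\R^m$-valued function $\varphi$ \emph{admissible} if $\varphi\in L^2(0,T;H^1(\Omega))$, both $\varphi$ and $\partial_t\varphi$ are bounded, and $\varphi=0$ near $t=T$. For such $\varphi$ set
\begin{align*}
\mathcal L^\e_E(\varphi):={}&-\int_{\Omega_T}\Phi^E(u^\e)\cdot\partial_t\varphi-\int_\Omega\Phi^E(u^{0,\e})\cdot\varphi(0)\\
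&+\sum_{i,l}\int_{\Omega_T}\partial_i\Phi_l^E(u^\e)\big(J_i^\e\cdot\nabla\varphi_l-f_i^\e(c^\e)\varphi_l\big).
\end{align*}
By the chain rule for weak solutions, \eqref{est}, \eqref{fluxform} and \eqref{trunc},
\begin{equation}\label{defect}
|\mathcal L_E^\e(\varphi)|=\Big|\sum_{i,k,l}\int_{\Omega_T}\varphi_l\,\partial_i\partial_k\Phi_l^E(u^\e)\,\nabla u_k^\e\cdot J_i^\e\Big|\le\frac CE\|\varphi\|_\infty .
\end{equation}
For fixed $E$, the functions $\nabla\Phi^E(u^\e)f^\e(c^\e)$ are equi-integrable on $\Omega_T$. In cases (A) and (C) this follows from (F) and \eqref{est}. In case (B) they are bounded.

\begin{lemma}\label{compu}
Along a subsequence, $u^\e\to u$ in $L^1(\Omega_T)$ and a.e., and $\sqrt{u_i^\e}\rightharpoonup\sqrt{u_i}$ in $L^2(0,T;H^1(\Omega))$.
\end{lemma}

\begin{proof}
For fixed $E$, the family $\Phi^E(u^\e)$ is bounded in $L^2(0,T;H^1(\Omega))$. By the computation above, its time derivative is bounded in $L^2(0,T;H^1(\Omega)')+L^1(\Omega_T)$. So it is relatively compact in $L^2(\Omega_T)$. By \eqref{est} and \eqref{trunc}, $\|u^\e-\Phi^E(u^\e)\|_{L^1(\Omega_T)}\le C/E$. Thus $u^\e$ is totally bounded in $L^1(\Omega_T)$. The weak convergence follows from \eqref{est}.
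\end{proof}

\begin{lemma}\label{compv}
Along a further subsequence, $v^\e\to v$ in $L^1(\Omega_T)$ and a.e. The pair $(u,v)$ satisfies Definition \ref{def}(ii) and \eqref{gain}.
\end{lemma}

\begin{proof}
Fix $p\in(q,p_*)$. Suppose that $\Lambda^\e(x)\le M$, and let $I\subset(0,T)$ be measurable. By (H4) and H\"older's inequality,
\[
\int_I|g^\e(\hat c^\e(t,x))|\,dt\le C_{M,\delta}\big(|I|+M^{q/p}|I|^{1-q/p}\big)+\delta M
\]
for every $\delta>0$. Hence
\begin{equation}\label{equi}
\int_I|g^\e(\hat c^\e(t,x))|\,dt\le\omega_M(|I|),
\end{equation}
where $\omega_M$ is nondecreasing, independent of $\e$ and $x$, and $\omega_M(0+)=0$.

Let $L>0$ and $\e,\e'\le1/(L+M)$. Take a point $x$ with $\Lambda^\e(x)\le M$ and $\Lambda^{\e'}(x)\le M$. The set of times at which $|\hat u^\e|$ or $|\hat u^{\e'}|$ exceeds $L$ has measure at most $2ML^{-p}$. At all other times both cut-offs equal $1$, so by (H4) and (H1)
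\[
|g^\e(\hat c^\e)-g^{\e'}(\hat c^{\e'})|\le C_M(1+|\hat u^\e|^q)|\hat v^\e-\hat v^{\e'}|+C_{L,M}|\hat u^\e-\hat u^{\e'}| .
\]
Gronwall's lemma and \eqref{equi} give
\begin{equation}\label{cauchy}
\begin{split}
\sup_{t\le T}|\hat v^\e-\hat v^{\e'}|\le C_M'\Big(&|v^{0,\e}-v^{0,\e'}|+C_{L,M}\int_0^T|\hat u^\e-\hat u^{\e'}|\,dt\\
&+2\omega_M(2ML^{-p})\Big),
\end{split}
\end{equation}
where $C_M'$ does not depend on $L$.

By Proposition \ref{tight}, we can choose $M$ so that the excluded set of points $x$ has arbitrarily small measure. Next we choose $L$ so that the contribution of the last term in \eqref{cauchy} is arbitrarily small. The first two terms tend to zero in $L^1(\Omega)$ as $\e,\e'\to0$, by the choice of the data and Lemma \ref{compu}. Thus the maps $x\mapsto\hat v^\e(\cdot,x)\in C([0,T];\R^n)$ form a Cauchy sequence in measure.

Along a subsequence, for a.e.\ $x$, we therefore have $\hat v^\e(\cdot,x)\to\hat v(\cdot,x)$ uniformly and $\hat u^\e(\cdot,x)\to\hat u(\cdot,x)$ a.e.\ in $(0,T)$. By \eqref{est} and Vitali's theorem, $v^\e\to v$ in $L^1(\Omega_T)$.

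Finally, $|\{\liminf\Lambda^\e>M\}|\le\liminf|\{\Lambda^\e>M\}|$, so $\liminf\Lambda^\e(x)<\infty$ for a.e.\ $x$. For such $x$, take a subsequence along which $\Lambda^\e(x)$ is bounded. By \eqref{equi} and Vitali's theorem, $g^\e(\hat c^\e(\cdot,x))\to g(\hat c(\cdot,x))$ in $L^1(0,T)$ along this subsequence. This proves \eqref{lag}. Fatou's lemma gives $\hat u(\cdot,x)\in L^p(0,T)$, and a sequence of exponents $p\uparrow p_*$ gives \eqref{gain}.
\end{proof}

It remains to prove \eqref{ren}. The equi-integrability noted after \eqref{defect} and the a.e.\ convergence of $c^\e$ show that
\[
\nabla\Phi^E(u^\e)f^\e(c^\e)\to\nabla\Phi^E(u)f(c)\quad\text{in }L^1(\Omega_T).
\]
In particular $f(c)1_{\{|u|\le M\}}\in L^1(\Omega_T)$ for every $M$. The functions $\partial_i\Phi^E(u^\e)\sqrt{u_i^\e}$ are bounded and converge a.e., while the bracket in \eqref{fluxform} converges weakly in $L^2$. Hence \eqref{defect} passes to the limit:
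\begin{equation}\label{defect2}
|\mathcal L_E(\varphi)|\le\frac CE\|\varphi\|_\infty\qquad\text{for all admissible }\varphi .
\end{equation}
Here $\mathcal L_E$ is defined like $\mathcal L_E^\e$, with the index $\e$ removed.

Let $\xi$ and $\psi$ be as in Definition \ref{def}, with $\nabla\xi=0$ for $|u|\ge M$. Extend $\psi$ smoothly to negative times, with compact support. Take $E$ with $e^E>M$, and choose a nonnegative $Z^0\in C^\infty(\overline\Omega;\R^m)$ with $\|Z^0-\Phi^E(u^0)\|_{L^1}\le1/E$. Put
\[
Z:=\Phi^E(u)\quad\text{for }t>0,\qquad Z:=Z^0\quad\text{for }t<0 .
\]
Inequality \eqref{defect2} remains true, with a larger $C$, when $\Phi^E(u^0)$ is replaced by $Z^0$. After this replacement, for $\varphi$ compactly supported in $t\in(-\infty,T)$, the first two terms of $\mathcal L_E(\varphi)$ add up to $-\int_{-\infty}^T\int_\Omega Z\cdot\partial_t\varphi$.

Let $\varrho_\tau$ be an even mollifier in time, and take
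\[
\varphi:=\varrho_\tau*\big(\psi\,\nabla\xi(\varrho_\tau*Z)\big).
\]
For small $\tau$ this function is admissible, and $\|\varphi\|_\infty\le\|\psi\|_\infty\|\nabla\xi\|_\infty$. Also
\[
-\int_{-\infty}^T\!\int_\Omega Z\cdot\partial_t\varphi=-\int_{-\infty}^T\!\int_\Omega\xi(\varrho_\tau*Z)\,\partial_t\psi .
\]
As $\tau\to0$, we have $\varphi\to\psi\nabla\xi(Z)$ in $L^2(0,T;H^1(\Omega))$ and weakly-$*$ in $L^\infty$. We obtain
\begin{align*}
\Big|&-\int_{\Omega_T}\xi(Z)\partial_t\psi-\int_\Omega\xi(Z^0)\psi(0)\\
&+\sum_{i,l}\int_{\Omega_T}\partial_i\Phi_l^E(u)\Big(J_i\cdot\nabla\big(\psi\,\partial_l\xi(Z)\big)-f_i(c)\,\psi\,\partial_l\xi(Z)\Big)\Big|\le\frac{C(\xi,\psi)}E .
\end{align*}
On $\{|u|<e^E\}$ we have $Z=u$, and $\nabla\Phi^E(u)$ is the identity. On the complement, both $u$ and $Z$ lie in the convex set $\{|\cdot|>M\}\cap[0,\infty)^m$, where $\xi$ is constant. Likewise $\xi(\Phi^E(u^0))=\xi(u^0)$, so $\|\xi(Z^0)-\xi(u^0)\|_{L^1}\le C/E$. Thus the two sides of \eqref{ren} differ by at most $C/E$, and letting $E\to\infty$ proves \eqref{ren}.

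Inequality \eqref{ent} follows from its approximate version. On the left we use Fatou's lemma, the lower semicontinuity of $D$ and weak lower semicontinuity. On the right we use the strong convergence of $\sqrt{u_i^\e}$ in $L^2(\Omega_T)$. The conservation laws hold for $c^\e$ and pass to the limit in $L^1$. A diagonal argument in $T$ completes the proof of Theorem \ref{main}. \qed

\begin{remark}
If $R(c)\in L^1(\Omega_T)$, then $c$ solves \eqref{equ}--\eqref{eqv} in the sense of distributions. For $u$, take $\xi=\Phi_i^E$ in \eqref{ren} and let $E\to\infty$, using \eqref{trunc}. For $v$, the claim follows from \eqref{lag} by a change of variables.
\end{remark}

\section{Statement for complex balanced networks}

We return to the rates \eqref{massaction} and consider two conditions on the network.
\begin{itemize}
\item[(N1)] There is $\beta\in(0,\infty)^N$ such that every class on which $\beta\cdot y$ is not constant contains a complex with $|y|\le1$.
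\item[(N2)] Every class on which $y_u$ is not constant contains a complex with $|y_v|\le1$.
\end{itemize}
Condition (N1) holds for every network that conserves mass. For a single reversible reaction that changes the diffusing species, (N2) says that one of its two sides has at most one non-diffusing molecule.

\begin{theorem}\label{networks}
Let the network be complex balanced and satisfy {\rm(N1)}. Let the coefficients and the data be as in Section \ref{statement}. The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{itemize}
\item[\rm(a)] Condition {\rm(N2)} holds, and $|y|\le3$ throughout every class on which $y_v$ is not constant.
\item[\rm(b)] Every reaction conserves $|y_v|$, and $v^0$ is bounded.
\item[\rm(c)] Condition {\rm(N2)} holds, $\mathbf b$ is as in {\rm(C)}, and every class on which $|y_v|$ is not constant contains a complex with $|y|\le1$.
\end{itemize}
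In particular, they hold for every complex balanced network whose complexes have at most two molecules, whichever species are the non-diffusing ones.
\end{theorem}

Case (b) contains all mass-conserving complex balanced networks of binding and exchange on a fixed population of sites, of any order. Case (c) allows reactions of any order of the form $\sum_iy_iU_i\rightleftharpoons V$, in which a non-diffusing compound is assembled from diffusing species.

The next result shows that (N2) cannot be omitted in (a) or (c), and that the boundedness of $v^0$ cannot be omitted in (b). The same is then true of (F) and of the boundedness of $v^0$ in Theorem \ref{main}.

\begin{theorem}\label{counter}
Consider the reaction $U_1+2V\rightleftharpoons U_2+2V$ with unit rate constants, $A_1=A_2=I$ and $\mathbf b=\mathbf b_1=\mathbf b_2=0$. There is $v^0\in\bigcap_{p<2}L^p(\Omega)$ such that the \textbf{IBVP} with $u^0=(2,1)$ has no renormalized solution on any time interval.
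\end{theorem}

\subsection{Existence. Proof of Theorem \ref{networks}}

Conditions (H1) and (H2) hold by Section \ref{model}. Only the classes on which $\beta\cdot y$ is not constant contribute to $\beta\cdot R$, so (N1) and \eqref{chain} give (H3). Only the classes on which $y_u$ is not constant contribute to $f$, so (N2) and \eqref{chain} give (F).

In cases (b) and (c), condition (H4) holds with any large $q$, because $g$ is a polynomial. Take $\alpha=(1,\dots,1)$. In case (b) we have $\alpha\cdot g=0$, which gives (B). In case (c), inequality \eqref{chain} gives (C).

In case (a) we verify (H4) and (A) with $q=2$. Only the classes on which $y_v$ is not constant contribute to $g$. Fix such a class. It contains a complex $y'$ with $l:=|y_v'|\ge1$. Each of its monomials that depends on $v$ has degree at most $2$ in $u$, which gives the first inequality in (H4). The second follows by comparing every monomial of the class with $c^{y'}$ through \eqref{chain}.

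Now put $\alpha_j:=\beta_{m+j}$. If $y_u$ is constant on the class, its contribution to $\alpha\cdot g$ equals its contribution to $\beta\cdot R$, which has already been estimated. Otherwise, by (N2), the class contains a complex $y$ with $|y_v|\le1$. If $|y_v|=1$, then $c^y\le(1+|u|)^2|v|$. If $|y_v|=0$, then
\[
\min\{c^y,c^{y'}\}\le(c^y)^{1-1/l}(c^{y'})^{1/l}\le(1+|u|)^{3(1-1/l)+(3-l)/l}\,|v|=(1+|u|)^2|v| .
\]
In both situations \eqref{chain} bounds every monomial of the class by $C(1+|u|)^2|v|+D$. This proves (A).

Finally, suppose that $|y|\le2$ for all complexes. Then (N1) holds with $\beta=(1,\dots,1)$. A class on which $y_u$ is not constant contains a complex with $|y_u|\ge1$, and this complex has $|y_v|\le1$. So (N2) holds, and we are in case (a). \qed

\subsection{Non-existence. Proof of Theorem \ref{counter}}

Here $g=0$ and $f_1=-f_2=v^2(u_2-u_1)$. Let $(s_k)_{k\ge1}$ be dense in $\R$, and put
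\[
v^0(x):=\sum_{k\ge1}2^{-k}|x_1-s_k|^{-1/2}.
\]
This function belongs to $L^p(\Omega)$ for every $p<2$, so \eqref{data} holds. Suppose that a renormalized solution exists on $(0,T)$. By \eqref{lag}, $v=v^0$.

For $M\ge3$ let $\xi(u):=(u_1-u_2)\chi(|u|/M)$. By Definition \ref{def}, for a.e.\ $t$,
\[
\xi(u(t))\in H^1(\Omega),\qquad\int_\Omega(v^0)^2|\xi(u(t))|<\infty .
\]
On almost every line parallel to the $x_1$-axis, the function $\xi(u(t))$ is therefore continuous in $\Omega$ and integrable against each weight $|x_1-s_k|^{-1}$. It vanishes at all the points $x_1=s_k$, and hence identically. Since $M$ is arbitrary, $u_1=u_2$ a.e.

It follows that $f(c)=0$ and $J_1=J_2$. Also, $\xi$ and $\partial_1\xi+\partial_2\xi$ vanish on the diagonal $u_1=u_2$. All the integrals over $\Omega_T$ in \eqref{ren} thus add up to zero, and $\int_\Omega\xi(u^0)\psi(0)=0$ for every test function $\psi$. This contradicts $\xi(u^0)=1$. \qed

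\begin{remark}\label{open}
Our results do not characterize the solvable networks. We do not know whether (N1) and (N2) alone suffice when reactions of order four or more act on the non-diffusing species, outside cases (b) and (c). The mass condition (H3) is not needed in \cite{F}; here it is used only to obtain \eqref{local}. We make no claim of uniqueness.
\end{remark}

\end{document}
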